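\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\hrc}{\textsc{hrc}}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\begin{document}
\title{Counting offers is enough: A short proof of near-feasibility\\ for the Hospitals / Residents problem with Couples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cs\'aji, Manlove, McBride and Trimble proved that an instance of the {\sc Hospitals / Residents problem with Couples} (\hrc) with sub-responsive and sub-complete couples has a stable matching once each capacity may be changed by 1, and that such a matching can be found in linear time. Their proof builds a {\sc Stable Fixtures} instance, computes a stable half-integral matching by an extension of Tan's algorithm, and rounds it.

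We give a short proof that uses none of these steps and relies on no earlier theorem. Three rules delete entries from the preference lists, in any order. A comparison of the number of offers with the number of applications shows that, when no rule applies, the surviving entries form the required matching.
\end{abstract}

\section{Introduction}
\subsection{Background}
In the {\sc Hospitals / Residents problem}, doctors and hospitals rank one another, and deferred acceptance always produces a stable matching \cite{GS62}. In \hrc, some doctors form couples, which rank pairs of positions. A stable matching may then fail to exist \cite{Rot84}, and deciding whether there is one is NP-complete \cite{Ron90}.

One remedy is to alter the capacities slightly. Nguyen and Vohra \cite{NV18} showed by Scarf's lemma that a change of at most 2 per hospital always suffices, but finding such an outcome is PPAD-hard \cite{Csa26}. The main theorem of Cs\'aji, Manlove, McBride and Trimble \cite{CMMT} achieves a change of at most 1, in linear time, for \emph{sub-responsive} and \emph{sub-complete} couples. Roughly, these are couples whose joint preferences come from two individual lists, although one or both members may be unwilling to work unless the other does. That theorem is the subject of this paper.

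\subsection{Related work}
If both members of each couple are willing to work alone, they can be treated as single doctors; see Klaus and Klijn \cite{KK05} and the discussion in \cite{CMMT}. The difficulty comes from couples who insist on two jobs. They join hospitals as edges join the vertices of a non-bipartite graph.

Accordingly, the proof in \cite{CMMT} passes to {\sc Stable Fixtures} \cite{IS07}, the capacitated version of {\sc Stable Roommates} \cite{Irv85}, and represents each such couple by a six-cycle. It then calls on Tan's algorithm \cite{Tan91}, as extended by Fleiner \cite{Fle10}, for a stable half-integral matching. Finally it analyses the fractional edges, rounds them, and checks the result for each kind of couple.

Wu, Xu and Bir\'o \cite{WXB26} recently refined the analysis of this rounding. For couples that must be matched together, they show that capacities need only be increased, and that the total increase is at most the number of couples. The near-feasibility results for {\sc Stable Fixtures} itself in \cite{Csa25,Gli26} also start from half-integral matchings or stable partitions. We know of no earlier proof of the theorem of \cite{CMMT} that avoids these structures.

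\subsection{Our contributions}
We prove the theorem of \cite{CMMT} from the definitions, for all sub-responsive and sub-complete couples and with the same running time (Theorem~\ref{thm:main}). The proof has two claims, each a few lines long. The first says that offers and applications persist. The second is a count showing that the algorithm cannot get stuck. There are no gadgets, fractional matchings or rotations, and all kinds of couples are treated together. Table~\ref{tab:compare} compares the approaches.

Several ingredients are borrowed. Shrinking a table of preference lists from both ends, and comparing proposals made with proposals received, go back to the algorithms of Irving \cite{Irv85} and of Irving and Scott \cite{IS07}. Our condition for a couple member to apply mirrors the way proposals travel around the six-cycle of \cite{CMMT}. Our algorithm only increases capacities, a form of the statement that is due to \cite{WXB26} for couples matched together. What we believe to be new is the rejection rule. It spends the permitted unit of slack during the algorithm instead of in a final rounding, and this makes the search for rotations and odd cycles unnecessary.

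\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|c|l|}
\hline
\textbf{Source} & \textbf{Couples} & \textbf{Change} & \textbf{Method}\\
\hline\hline
\cite{NV18} & general & $[-2,2]$ & Scarf's lemma, rounding\\
\cite{CMMT} & sub-resp.\ and sub-comp. & $[-1,1]$ & reduction, Tan--Fleiner, rounding\\
\cite{WXB26} & the same, matched together & $[0,1]$ & refinement of \cite{CMMT}\\
Theorem~\ref{thm:main} & sub-resp.\ and sub-comp. & $[0,1]$ & three deletion rules, one count\\
\hline
\end{tabular}
\caption{Guarantees on the change in each hospital's capacity. The results of \cite{NV18} and \cite{WXB26} also bound the total change; those of \cite{CMMT} and this paper do not.}
\label{tab:compare}
\end{table}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the model and explains the idea. Section~\ref{sec:alg} contains the algorithm and its proof, and Section~\ref{sec:conc} concludes.

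\section{Preliminaries}\label{sec:prelim}
\subsection{Notation, terminology and problem model}
An instance of \hrc\ has a set of hospitals and a set of doctors. Each doctor is either single or belongs to one couple, and an \emph{agent} is a single doctor or a couple. Doctor $r$ has a set $A(r)$ of acceptable hospitals. Hospital $h$ has a positive integer capacity $q_h$ and a strict order $\succ_h$ on the doctors who find it acceptable. We write $m$ for the total length of the hospitals' lists.

A \emph{position} is a hospital or the symbol $\emptyset$, which stands for being unmatched. The \emph{options} of a single doctor $d$ are the hospitals in $A(d)$. The options of a couple $C=(c,c')$ form a set $A(C)$ of pairs of positions other than $(\emptyset,\emptyset)$. Every agent ranks its options strictly and prefers each of them to being unmatched.

A \emph{matching} $M$ gives each agent one of its options or leaves it unmatched, and respects the capacities. We regard $M$ as a set of doctor--hospital pairs, and write $M(r)$ for the position of $r$ and $M(h)$ for the set of assignees of $h$. A hospital is \emph{full} if $|M(h)|=q_h$, and \emph{undersubscribed} if $|M(h)|<q_h$. The position $\emptyset$ always counts as undersubscribed. As in \cite{CMMT}, stability is meant in the sense of McDermid and Manlove.

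\begin{definition}[\cite{MM10}]\label{def:stable}
Say that a position \emph{would take} $r$ if it is undersubscribed or prefers $r$ to one of its assignees. An agent \emph{blocks} $M$ with an option that it prefers to its assignment in each of the following cases.
\begin{enumerate}
\item The agent is a single doctor, and the hospital would take him.
\item The agent is a couple and only one member moves. His new position is undersubscribed or prefers him to an assignee other than his partner.
\item Both members move, to different positions, and each would be taken there.
\item Both members move to the same hospital. It has at least two free posts; or it has one free post and prefers one of the members to an assignee; or it is full and prefers the two members, respectively, to two distinct assignees.
\end{enumerate}
A matching is \emph{stable} if no agent blocks it.
\end{definition}

Call $h$ \emph{closed} to $r$ if $h$ is full and strictly prefers each of its assignees to $r$. In that case $r\notin M(h)$, so going to $h$ is a move for $r$. In all four cases above, a full hospital must prefer each arriving doctor to some assignee. This gives the only fact about stability that we need.

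\begin{obs}\label{obs:closed}
No agent blocks with an option that sends a doctor to a hospital closed to him.
\end{obs}

\begin{definition}[\cite{CMMT}]\label{def:couples}
A couple $C=(c,c')$ is \emph{sub-complete} if
\[
A(C)=\bigl(A'(c)\times A'(c')\bigr)\setminus\{(\emptyset,\emptyset)\},
\]
where $A'(r)$ is $A(r)$ or $A(r)\cup\{\emptyset\}$ for each member $r$. It is \emph{sub-responsive} if each member $r$ has a strict order $\succ_r$ on $A(r)\cup\{\emptyset\}$ such that, whenever two options differ only in the position of $r$, the couple ranks them as $\succ_r$ does.
\end{definition}

From now on every couple has both properties. A member $r$ with partner $s$ is \emph{dependent} if $\emptyset\notin A'(s)$, that is, if $r$ may be matched only when $s$ is. All other doctors, including the single ones, are \emph{independent}. The connected, half-separable and separable couples of \cite{CMMT} have two, one and no dependent members, respectively.

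As in the proof in \cite{CMMT}, a couple is given by its two individual orders and by which members are dependent, and $\emptyset$ comes last in each individual order. Remark~\ref{rem:fallback} shows that this last convention can be dropped.

\begin{obs}\label{obs:mono}
If $(x,x')$ and $(y,y')$ are options of $C=(c,c')$ with $x\succeq_c y$ and $x'\succeq_{c'}y'$, then $(x,x')\succeq_C(y,y')$.
\end{obs}
\begin{proof}
At least one of $(x,y')$ and $(y,x')$ differs from $(\emptyset,\emptyset)$. It is an option by sub-completeness, and it lies between the two given options by sub-responsiveness.
\end{proof}

\subsection{Motivation for the algorithm}
Deferred acceptance fails for couples because a hospital may reject someone in favour of a doctor who later leaves, his partner having found no job. We therefore let a dependent doctor apply only when his partner is assured of a job, by holding an offer. Applications then become reliable, but hospitals might wait for one another for ever.

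The spare post removes this deadlock. Hospital $h$ makes $q_h+1$ offers, and rejects as soon as it has $q_h+1$ applications, which leaves it at least $q_h$. So a hospital that is still waiting has made strictly more offers than it has received applications. We shall see that no other hospital can make up the difference.

\section{A linear-time algorithm}\label{sec:alg}

\begin{theorem}\label{thm:main}
For every \hrc\ instance with sub-responsive and sub-complete couples, there are capacities $q'_h\in\{q_h,q_h+1\}$ and a matching that is stable with respect to them. Both can be found in $\mathcal O(m)$ time.
\end{theorem}

\begin{proof}
We maintain a set $T$ of doctor--hospital pairs, initially all $(r,h)$ with $h\in A(r)$. Let $T(r)$ and $T(h)$ be the preference lists of $r$ and $h$ restricted to $T$. The following notions are determined by the current set $T$.
\begin{itemize}
\item Each of the first $q_h+1$ doctors in $T(h)$, or each doctor in $T(h)$ if there are fewer, holds an \emph{offer} from $h$. Hospital $h$ is \emph{crowded} if $|T(h)|>q_h+1$.
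\item A doctor $r$ with a nonempty list \emph{applies} to the first hospital in $T(r)$, provided that he is independent or his partner holds an offer.
\end{itemize}
The algorithm carries out the following rules, in any order, for as long as possible.
\begin{description}
\item[Decline.] If a doctor $r$ holds offers from two hospitals, delete $(r,h)$, where $h$ is the one he likes less.
\item[Withdraw.] If a dependent doctor $r$ has a nonempty list and his partner's list is empty, delete all pairs containing $r$.
\item[Reject.] If a crowded hospital $h$ has at least $q_h+1$ applications, delete $(r,h)$, where $r$ is the last doctor in $T(h)$.
\end{description}
We say, respectively, that $r$ declines $h$, that $r$ withdraws, and that $h$ rejects $r$. Each step shrinks $T$, so the algorithm stops. It returns the final set $T$, which we call $M$, and the capacities $q'_h=\max\{q_h,|M(h)|\}$.

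\begin{claim}\label{cl:persist}
\emph{(i)} Once a doctor holds an offer, he holds that offer or a better one until he withdraws, if he ever does.
\emph{(ii)} Once $r$ applies to $h$, he continues to do so unless $h$ rejects him.
\end{claim}
\begin{claimproof}
(i) Deletions never move a doctor down a hospital's list, so an offer lasts as long as its pair is in $T$. A rejection never deletes an offer, and a doctor who declines an offer keeps a better one.

(ii) Suppose that $r$ applies to $h$, and consider a step other than the rejection of $r$ by $h$. Doctor $r$ cannot decline $h$, which is first in his list. He cannot withdraw, as he is independent or his partner's list is nonempty. So $h$ stays first in $T(r)$. If $r$ is dependent, his partner holds an offer and cannot withdraw, because $T(r)$ is nonempty. By (i), the partner still holds an offer after the step.
\end{claimproof}

\begin{claim}\label{cl:count}
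When the algorithm stops, no hospital is crowded.
\end{claim}
\begin{claimproof}
At this point each doctor holds at most one offer. Suppose that $r$ holds one. If $r$ has a partner with a nonempty list, then the partner applies, and we charge the offer to the partner. Otherwise $r$ is independent, since he cannot withdraw. Then $r$ applies, and we charge the offer to $r$. No doctor is charged twice: if both members of a couple hold offers, each offer is charged to the other member. Hence there are at least as many applications as offers.

Now count at the hospitals. One that is not crowded makes an offer to everyone in its list, so it receives at most as many applications as it makes offers. A crowded one makes $q_h+1$ offers and, being unable to reject, receives at most $q_h$ applications. If any hospital were crowded, there would be fewer applications than offers.
\end{claimproof}

\noindent\textbf{Feasibility.}
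By Claim~\ref{cl:count}, $|M(h)|\le q_h+1$ for every $h$, so $q'_h\in\{q_h,q_h+1\}$. Moreover every pair in $M$ is an offer, so each doctor has at most one hospital. Since nobody can withdraw, a dependent doctor is matched only if his partner is. By sub-completeness, $M$ is a matching for the capacities $q'_h$.

\medskip\noindent\textbf{Stability.}
Suppose that $h$ has rejected someone. Just after its last rejection it had at least $q_h$ applications, and by Claim~\ref{cl:persist}(ii) these survive to the end. Thus $|M(h)|\ge q_h$, and $h$ is full with respect to $q'_h$. Each doctor it rejected was last in a list containing $M(h)$. So every hospital is closed to all the doctors it rejected, and by Observation~\ref{obs:closed} it suffices to prove the following.
\begin{quote}
$(*)$\quad Every option that an agent prefers to its assignment in $M$ sends some doctor to a hospital that rejected him.
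\end{quote}

Suppose first that no doctor of the agent withdrew. The option sends one of them, say $r$, to a hospital $h\succ_r M(r)$. This is clear for a single doctor or an unmatched couple, and follows from Observation~\ref{obs:mono} for any other couple. The pair $(r,h)$ was deleted. Had $r$ declined $h$, Claim~\ref{cl:persist}(i) would give $M(r)\succ_r h$. So $h$ rejected $r$.

Otherwise let $r$ be the first member of the couple to withdraw. At that moment his partner $s$ had an empty list and had not withdrawn. By Claim~\ref{cl:persist}(i), $s$ had never held an offer, and so had never declined one. Hence every hospital in $A(s)$ rejected $s$. As $r$ is dependent, every option of the couple sends $s$ to one of these hospitals. This proves $(*)$.

\medskip\noindent\textbf{Running time.}
Keep the lists $T(r)$ and $T(h)$ doubly linked and cross-referenced, storing with each pair its rank in the doctor's list. For each doctor, record his offers and his application. For each hospital, record its number of applications and the first doctor in its list without an offer from it, if there is one. Deleting $(r,h)$ creates at most one new offer, to some doctor $r'$, and can affect only the applications of $r$ and of the partners of $r$ and $r'$. So these records, and a list of the doctors and hospitals to which a rule applies, can be updated in constant time per deleted pair. At most $m$ pairs are deleted.
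\end{proof}

The next example shows a hospital that rejects one doctor, loses another, and is still full.

\begin{ex}\label{ex:run}
Hospitals $h_1$ and $h_2$ have capacity 1, and the only option of the couple $(c,c')$ is $(h_1,h_2)$. The other preferences are
\[
d_1: h_1,\qquad d_2: h_1\succ h_2,\qquad d_3: h_2,\qquad
h_1: c\succ d_1\succ d_2,\qquad h_2: d_2\succ d_3\succ c'.
\]
Initially $c$ holds an offer and $c'$ does not, so $c'$ applies and $c$ does not. Hospital $h_1$ has applications from $d_1$ and $d_2$, and rejects $d_2$. Then $h_2$ rejects $c'$, and $c$ withdraws. The output is $\{(d_1,h_1),(d_2,h_2),(d_3,h_2)\}$, with the capacity of $h_2$ raised to 2.
\end{ex}

\begin{remark}\label{rem:fallback}
Read literally, Definition~\ref{def:couples} allows a member to rank an acceptable hospital below $\emptyset$. The proof in \cite{CMMT} does not consider this case, but Theorem~\ref{thm:main} extends to it as follows.

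If $\emptyset\notin A'(r)$, we may still put $\emptyset$ last in $\succ_r$. If $\emptyset\in A'(r)$ and $\emptyset\succ_r h$, call $(r,h)$ a \emph{fallback}. An option that matches both members and uses a fallback is improved by dropping that fallback. So it is enough to prove $(*)$ for options without fallbacks and for options consisting of a lone fallback. The latter exist only when both members are independent.

Remove all fallbacks from the members' lists, and discard those of couples with a dependent member. For a couple $(c,c')$ with two independent members, hand its fallbacks to an auxiliary independent doctor $w$. They remain distinct entries and keep their places in the hospitals' lists. Doctor $w$ ranks them as the couple ranks the corresponding lone options, an order that we take as part of the input. He obeys two extra rules: he applies only when $T(c)$ and $T(c')$ are both empty, and he declines every offer while $c$ or $c'$ holds one.

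Claim~\ref{cl:persist} is unchanged for the original doctors, and part (ii) holds for $w$ because empty lists stay empty. In Claim~\ref{cl:count}, if $w$ holds an offer at the end, then $c$ and $c'$ hold none and at least one of the three applies, so the count is still valid. Feasibility, closedness and the running time follow as before, as does $(*)$ for options without fallbacks.

It remains to check $(*)$ for lone fallbacks. If $c$ or $c'$ is matched through his own list, then every lone fallback is worse than the couple's assignment, by Observation~\ref{obs:mono}. Otherwise neither of them ever held an offer, so $w$ declined offers only in favour of better ones. Then every fallback that $w$ prefers to his assignment was rejected.
\end{remark}

\section{Conclusions and open problems}\label{sec:conc}
The near-feasibility theorem of \cite{CMMT} needs only two facts: applications backed by a partner's offer are never retracted, and at termination there are at least as many applications as offers. We have not revisited the exact algorithms for special types of couples or the hardness results in that paper.

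Our algorithm makes no attempt to economise on extra posts. In Example~\ref{ex:run}, the matching $\{(d_1,h_1),(d_2,h_2)\}$ is already stable for the original capacities. It would be interesting to know whether an equally short argument gives the bound of Wu, Xu and Bir\'o \cite{WXB26} on the total increase. A second question is which other classes of couples admit notions of offer and application for which Claims~\ref{cl:persist} and~\ref{cl:count} hold.

\end{document}
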